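\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}

\title{The generalized bound to chaos\\ from an arbitrarily weak heat bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generalized quantum Lyapunov exponents $L_{2q}$, the growth rates of the moments of the commutator. The bound $L_{2q}/2q\le\pi/\beta\hbar$ has so far been derived from assumptions on out-of-time-order correlators. We prove it without such assumptions for $N$ fermions with an arbitrary Hamiltonian, provided they are coupled, however weakly, to thermal leads. The result is an inequality for every moment of the time-smeared commutator. It holds at finite $N$ and at all times, with a constant independent of the Hamiltonian. It makes expansion rates above $\pi/\beta\hbar$ doubly exponentially rare, and it forces a maximally chaotic system to be mono-fractal. A solvable example shows that equilibrium and exact factorization alone leave the exponents with $q>1$ unbounded.
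\end{abstract}

\tableofcontents

\section{Introduction}

A chaotic classical system amplifies a small displacement of its initial condition at an exponential rate. In quantum mechanics the amplification is measured by the commutator $C(t)=i[A(t),B]$ \cite{LO}, whose square may grow as $\langle C(t)^2\rangle\sim\epsilon^2e^{\lambda_Lt}$, with $\epsilon$ a small parameter. Maldacena, Shenker and Stanford \cite{MSS} showed that, at inverse temperature $\beta$ and in units $\hbar=1$,
\begin{equation}\label{mss}
\lambda_L\le\kappa\equiv\frac{2\pi}{\beta}\ ,
\end{equation}
provided time-ordered correlators factorize. This bound was later related to the fluctuation-dissipation theorem (FDT) \cite{TSU,PFK}.

The second moment gives only one number out of a whole distribution of expansion rates. Pappalardi and Kurchan \cite{PK} described this distribution through the \emph{generalized Lyapunov exponents} (GLE) and their Ehrenfest times,
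\begin{equation}\label{gle}
G_{2q}(t)=\langle|C(t)|^{2q}\rangle\sim\epsilon^{2q}e^{L_{2q}t}\ ,\qquad
t^{(2q)}_{\rm Ehr}=\frac{2q}{L_{2q}}\ln\epsilon^{-1}\ .
\end{equation}
For regularized thermal averages they argued that
\begin{equation}\label{pk}
\frac{L_{2q}}{2q}\le\frac\pi\beta\ .
\end{equation}
Their derivation builds on Ref.~\cite{TSU} and applies the FDT to a $4q$-point out-of-time-order correlator (OTOC). It assumes exponential growth, an ordering of the Ehrenfest times, and a scaling form for the higher OTOCs. Related work bounds higher-point OTOCs along the lines of Ref.~\cite{MSS}, see Ref.~\cite{BJ}, or computes replica exponents in large-$N$ models \cite{Trunin}.

Results that dispense with such assumptions have, to our knowledge, been limited to $q=1$. Ma, Li and Deng \cite{MLD} recently proved that the isolated Sachdev-Ye-Kitaev (SYK) model needs a time $\kappa^{-1}\ln N$ to scramble, to leading order, and treated random spin models as well. Their SYK estimate for the regularized square commutator is of order $N^{-1/2}e^{\kappa t/2}$. This is the square root of the expected law, so it does not bound the rate in Eq.~\eqref{gle}.

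In this paper we prove Eq.~\eqref{pk}, in a stronger form, by keeping in the description the bath that sets the temperature. Take $N$ Majorana fermions $\chi_j$ with \emph{any} even Hamiltonian $H_S$. Attach each of them to its own wide-band lead, with tunnelling rate $\gamma>0$, and let the whole be in equilibrium (Section~\ref{sec:model} defines the model). Let $A$ be any Hermitian operator of the $N$ fermions, of definite parity and with $\|A\|\le1$. As with a classical tangent vector, we perturb in a random direction,
\begin{equation}
B=\frac1{\sqrt N}\sum_{j=1}^N\eta_j\chi_j\ ,
\end{equation}
where the $\eta_j$ are independent standard Gaussians. The moments include the average over them. We observe the commutator with a fixed time resolution $\sigma>0$:
\begin{equation}\label{Cdef}
C(t)=\iint ds\,ds'\,f(s)\,g(s')\,\theta(t+s-s')\;i[A(t+s),B(s')]\ .
\end{equation}
Here $f\propto\exp[-1/(1-s^2/\sigma^2)]$ is supported in $|s|\le\sigma$, $g\propto e^{-s^2/2\sigma^2}$, and both have unit integral. The step function only removes the far tail of $g$. For odd $A$ the anticommutator replaces $i[\,\cdot\,,\cdot\,]$.

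\medskip\noindent\textbf{Theorem.} \emph{There is a constant $K$, depending only on $\sigma/\beta$, such that for all $N$, $H_S$, $A$ and $\gamma$, all $t\ge0$ and all real $q>0$,}
\begin{equation}\label{main}
G_{2q}(t)\le\Big[K\,\lceil q\rceil^3\,\epsilon^2\,e^{2\pi t/\beta}\Big]^q\ ,\qquad \epsilon^2=\frac1{N\gamma\beta}\ .
\end{equation}
\emph{The same holds for the regularized moments, Eq.~\eqref{reg}. For these the step function in Eq.~\eqref{Cdef} may be omitted.}
\medskip

No factorization, locality, large-$N$ limit or exponential ansatz is required, and $q$ may grow with $N$. Eq.~\eqref{pk} follows for every $q>0$. Since $\gamma$ enters only the prefactor, it may even vanish as $N\to\infty$, fast enough that $\gamma\,t_{\rm Ehr}\to0$.

Some ingredient beyond equilibrium is necessary. In Section~\ref{sec:example} we construct thermal systems with exactly factorized time-ordered correlators and ordered Ehrenfest times, which obey Eq.~\eqref{mss} and violate Eq.~\eqref{pk} for every $q>1$.

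The mechanism behind Eq.~\eqref{main} is the following. If $A$ is sensitive to the fermions a time $t$ earlier, it also acts on the bath quanta that arrived at that time. Each such quantum carries a null momentum of order $e^{-\kappa t}$. Null momentum is positive, and its total is limited by the energy that $A$ injects. Hence there are at most about $e^{\kappa t}$ of these quanta.

Several ingredients are known. The observables of the past can define a positive null momentum in a thermal state \cite{BY,LL,Ouseph}, and modular flow obeys chaos bounds of its own \cite{dBL,Hollands}. Operator size has been related to momentum in holography \cite{Susskind,LMZ}, and the energy flow into a bath to the averaged null energy \cite{AMS}. Our energy estimate is in the spirit of Casini's form of the Bekenstein bound \cite{Casini}. What we add is that this structure controls the commutators of an arbitrary interacting system, together with an iteration that reaches all their moments.

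\section{Thermal generalized Lyapunov exponents}

We first examine what follows from equilibrium alone.

\subsection{Properties of the thermal GLE}\label{sec:prop}

Besides $G_{2q}=\langle|C|^{2q}\rangle$, we consider the regularized moments of Ref.~\cite{PK}, extended to real $q$:
\begin{equation}\label{reg}
G^{(\beta)}_{2q}=\|C\|_{2q,\rho}^{2q}\ ,\qquad
\|X\|_{r,\rho}^r=\Tr\big|\rho^{\frac1{2r}}X\rho^{\frac1{2r}}\big|^r\ .
\end{equation}
For an infinite system, equilibrium means the KMS condition, and $\rho$ and $\Tr$ are those of Haagerup's $L^r$ spaces. We use two published facts. H\"older's inequality holds in these spaces for all positive exponents \cite{FK}. For $1\le r\le\infty$, the $\|\cdot\|_{r,\rho}$ are the complex interpolation norms between $\|\cdot\|_{1,\rho}$ and the operator norm \cite{Kosaki}. They give the following properties, which survive an average over random parameters.
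\begin{enumerate}
\item For both kinds of moments, $G_{2q}^{1/2q}$ is nondecreasing for $q>0$. This is H\"older's inequality with $\Tr\rho=1$.
\item $\ln G_{2q}$ is convex for $q>0$, as for any random variable. The function $\ln G^{(\beta)}_{2q}$ is convex for $q\ge1/2$, because $\ln\|C\|_{r,\rho}$ is convex in $1/r$ and so $r\ln\|C\|_{r,\rho}$ is convex in $r$.
\item $G^{(\beta)}_{2q}\le G_{2q}$ for $q\ge1/2$. Indeed $\|\varphi(C)\|_{r,\rho}\le\langle|\varphi(C)|^r\rangle^{1/r}$ holds for all functions $\varphi$ at $r=1$ and $r=\infty$, and hence in between.
\end{enumerate}

Given a family of systems with $\epsilon\to0$ and observation times $t\to\infty$, we define
\begin{equation}\label{Ldef}
L_{2q}=\limsup\ \frac1t\ln\frac{G_{2q}(t)}{\epsilon^{2q}}\ ,
\end{equation}
and likewise $L^{(\beta)}_{2q}$. This agrees with Eq.~\eqref{gle} whenever the observation times lie in an exponential regime. By property 1 the ratio $L^{(\beta)}_{2q}/2q$ is nondecreasing, so the ordering of Ehrenfest times assumed in Ref.~\cite{PK} always holds.

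If $\|C\|\le2$ and $q>1$, both kinds of moments also obey $G_2^q\le G_{2q}\le4^{q-1}G_2$. They therefore become of order one together. If Eq.~\eqref{gle} held all the way to each $t^{(2q)}_{\rm Ehr}$, we would have $L_{2q}=qL_2$, and Eq.~\eqref{pk} would reduce to Eq.~\eqref{mss}. For bounded operators, the generalized bound thus has independent content when the exponential regime covers only a fraction of the Ehrenfest time.

\subsection{A solvable example: fermions with a narrow resonance}\label{sec:example}

Let $\ell(r)$, $r\ge0$, be any continuous convex function with $\ell(0)=0$, slopes in $[0,\Lambda]$, and $\ell(2)\le\kappa$. We construct KMS systems, labelled by small $\epsilon$, with $\|A\|=\|B\|=1$ and three properties.
\begin{enumerate}
\item[(a)] Every correlator $\langle A(t_1)\cdots A(t_m)B(s_1)\cdots B(s_n)\rangle$ factorizes exactly into its $A$ and $B$ parts.
\item[(b)] The OTOC $F(t)=\Tr[(\rho^{1/4}A(t)\rho^{1/4}B)^2]$ and its factorized value $F_d$ satisfy $0\le1-F(t)/F_d\le K\epsilon^2e^{\kappa t}$.
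\item[(c)] For $q\ge1$, both kinds of moments of $C=i[A(t),B]$ equal $\epsilon^{2q}e^{\ell(2q)t+o(t)}$, uniformly in $\epsilon$, for $\kappa^{-1}\le t\le t_{\max}\equiv\ln\epsilon^{-1}/2\Lambda$.
\end{enumerate}
In this subsection the constants $K$ may depend on $q$ and $\ell/\kappa$.

\paragraph{One resonance.}
The building block is of the type used for wedge-local integrable models \cite{Lechner,Tanimoto}. Take the ordinary tensor product of two fermionic Fock spaces over $L^2(\mathbb R)$, with rapidities $\vartheta$ and $\vartheta'$. Time evolution acts on each wave function as $w_t(\vartheta)=w(\vartheta+\kappa t)$. Let $\Psi(w)=\alpha^\dagger(w)+\alpha(w)$ be the Fock field, whose norm is $\|w\|_2$. Choose
\[
w(\vartheta)\propto e^{-(\vartheta-i\pi/2)^2}\ ,\qquad\|w\|_2=1\ ,\qquad w(\vartheta+i\pi)=\overline{w(\vartheta)}\ .
\]
For a width $0\le b\le1$ and a position $\vartheta_0$, define
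\begin{equation}
\Sigma(u)=\frac{\sinh u-ib}{\sinh u+ib}\ ,\qquad A=\Psi(w)\otimes1\ ,\qquad B=\mathbb S\,(1\otimes\Psi(w))\,\mathbb S^\dagger\ .
\end{equation}
The unitary $\mathbb S$ multiplies by $\prod_{i,j}\Sigma(\vartheta'_j-\vartheta_i-\vartheta_0)$ and commutes with the evolution. The function $\Sigma$ is bounded and analytic for $0\le\operatorname{Im}u\le\pi$, and $\Sigma(u+i\pi)=\Sigma(-u)=1/\Sigma(u)$.

A vacuum correlator is a sum over pairings of $A$'s with $A$'s and $B$'s with $B$'s. A pair with times $z$ (left) and $z'$ (right) carries $\int d\vartheta\,w(\vartheta+\kappa z+i\pi)\,w(\vartheta+\kappa z')$. Two crossing pairs of the same species give $-1$. Pairs crossing in the order $BABA$ give $\Sigma(\vartheta'-\vartheta-\vartheta_0)$, and in the order $ABAB$ they give its inverse.

Now add $i\beta$ to the time of the last operator, and shift the rapidity of its pair by $-i\pi$. Every crossing factor of that pair stays analytic and is inverted, and the two wave functions exchange roles. The result is the correlator with that operator moved to the front. Hence the vacuum is a KMS state for the algebra generated by the $A(t)$ and $B(t)$. Property (a) holds because in that correlator no $A$ pair crosses a $B$ pair.

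Write $y=\kappa t-\vartheta_0$. In $F(t)=\langle A(t)B(i\beta/4)A(t+i\beta/2)B(3i\beta/4)\rangle$, shift $\vartheta$ by $-i\pi/2$ and $\vartheta'$ by $-i\pi$. This gives
\begin{equation}\label{Fex}
1-\frac{F(t)}{F_d}=\int\frac{du}{\sqrt\pi}\,e^{-(u-y)^2}\frac{2b}{\cosh u+b}\le K\,b\,e^{y}\ .
\end{equation}

For the commutator, let $V(\vartheta')$ multiply by $\prod_i\Sigma(\vartheta'-\vartheta_i-\vartheta_0)$. Then $C=C_++C_+^\dagger$, with
\[
C_+=i\int d\vartheta'\,w(\vartheta')\,\Psi\big([1-\Sigma(\vartheta'-\,\cdot\,-\vartheta_0)]\,w_t\big)\,V(\vartheta')\otimes\alpha^\dagger(\vartheta')\ .
\]
On states with $n$ particles of the second species, $C_+$ has norm at most $\delta\sqrt{n+1}$, where
\begin{equation}
\delta^2=\int\frac{du}{\sqrt\pi}\,e^{-(u-y)^2}\frac{4b^2}{\sinh^2u+b^2}\ .
\end{equation}
Comparison with a harmonic oscillator gives $G_{2q}\le(2q-1)!!\,\delta^{2q}$ for integer $q$. The regularization in $G_2^{(\beta)}$ shifts both rapidities by $i\pi/2$, so $G^{(\beta)}_2=e^{-\pi^2}\delta^2$. By properties 1 and 3, both kinds of moments lie between $\delta^{2q}/K$ and $K\delta^{2q}$ for every $q\ge1$. Moreover,
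\begin{equation}\label{delta}
\delta^2\le K\big(b\,e^{-y^2/2}+b^2\big)\ ,\qquad\text{and}\qquad\delta^2\ge b/K\quad\text{for }|y|\le1\ .
\end{equation}
The first inequality follows by splitting the integral at $|u|=1$, and the second by keeping only $|u|\le b$.

\paragraph{A distribution of resonances.}
Write $\ell(r)=\sup_{n\ge1}(r\lambda_n-S_n)$, with $0\le\lambda_n\le\Lambda$ and $S_n\ge0$. Take a direct sum of the systems above over a conserved label $(n,k)$, with $k$ an integer in $[1,\kappa t_{\max}]$ and
\[
\vartheta_0=k\ ,\qquad b=\epsilon^2e^{2\lambda_nk/\kappa}\le\epsilon\ ,\qquad\text{probability}\quad 2^{-n-1}k^{-2}e^{-S_nk/\kappa}\ .
\]
These probabilities add up to less than one, and we assign the remainder to $b=0$. The mixture is KMS. It retains (a), because the correlators of $A$ alone and of $B$ alone are the same in all sectors. Property (b) follows from Eq.~\eqref{Fex} and $\ell(2)\le\kappa$. Finally, Eq.~\eqref{delta} gives
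\[
\frac{G_{2q}(t)}{\epsilon^{2q}}\le K\Big(1+\sup_k e^{\ell(2q)k/\kappa-q(\kappa t-k)^2/2}\Big)\le K\,e^{\ell(2q)t}\ .
\]
For each $n$, the sector $k=\lfloor\kappa t\rfloor$ alone gives the lower bound $K^{-1}2^{-n}k^{-2}e^{(2q\lambda_n-S_n)k/\kappa}$. Together these prove (c).

As an example take $\ell(r)=\max\{\kappa r/2,\ \kappa+\Lambda(r-2)\}$ with any $\Lambda>\kappa/2$. Then $L_2=\kappa$, while $L_{2q}/2q>\pi/\beta$ for every $q>1$, by an arbitrarily large amount. The exponential regime lasts a fixed fraction of each Ehrenfest time. Thus the FDT, factorization and the ordering of Ehrenfest times do not by themselves imply Eq.~\eqref{pk}.

\section{Generalized exponents in contact with a bath}

We now prove the theorem. From here on, $K$ denotes constants that depend only on $\sigma/\beta$. The graded commutator $[X,Y\}$ is the anticommutator if both operators are odd, and the commutator otherwise.

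\subsection{From commutators to incoming fields}\label{sec:model}

\paragraph{The model.}
Take $N$ Majorana fields with $\{\psi_j(s),\psi_k(s')\}=\delta_{jk}\delta(s-s')$ and the free evolution $\tau^0_t\psi_j(s)=\psi_j(s+t)$. The smeared fields $\psi_j(v)=\int v\,\psi_j$ are bounded for $v\in L^2$. The fermions of the system are the modes
\begin{equation}
\chi_j=\sqrt{2\gamma}\int_{-\infty}^0ds\,e^{\gamma s}\,\psi_j(s)\ ,\qquad\{\chi_j,\chi_k\}=\delta_{jk}\ .
\end{equation}
Under $\tau^0$ they obey $\dot\chi_j=-\gamma\chi_j+\sqrt{2\gamma}\,\psi_j(t)$. This is the exact description of a level coupled to a wide-band lead. The half-line $s>0$ is the incoming part of the lead, labelled by arrival time. The modes in $s<0$ orthogonal to $\chi_j$ form the outgoing part.

We add $H_S$, an arbitrary even Hermitian polynomial in the $\chi_j$. The full evolution is
\begin{equation}\label{dyson}
X(t)=\tau_t(X)=W_t\,\tau^0_t(X)\,W_t^\dagger\ ,\qquad\dot W_t=iW_t\,\tau_t^0(H_S)\ ,\qquad W_0=1\ .
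\end{equation}
The free evolution has a unique KMS state, and a bounded perturbation preserves existence and uniqueness \cite[Secs.~5.2--5.4]{BR}. The KMS state of $\tau$ is therefore unique, and in particular even.

Let $\Omega$ be its thermofield double (GNS) vector and $\cM$ the von Neumann algebra of all fields. Define $\hat H$ by $e^{it\hat H}X\Omega=X(t)\Omega$. The vector $\Omega$ is cyclic and separating for $\cM$, and its modular operator is $\Delta=e^{-\beta\hat H}$.

\paragraph{The algebra of the past.}
Let $\cN_t$ be the von Neumann algebra generated by the $\psi_j(s)$ with $s\le t$. The algebra $\cN=\cN_0$ contains all operators of the system at time zero. For $t\ge0$ the unitary $W_t$ belongs to $\cN_t$, so
\begin{equation}\label{incl}
\tau_t(\cN)=\cN_t\ ,\qquad\tau_{-t}(\cN)\subset\cN\qquad(t\ge0)\ .
\end{equation}
The vector $\Omega$ is also cyclic for $\cN$. To see this, let $\xi\perp\cN\Omega$ and $X\in\cN_t$. The function $\langle\xi,e^{iz\hat H}X\Omega\rangle$ is analytic for $0<\operatorname{Im}z<\beta/2$, is continuous up to the boundary, and vanishes for real $z\le-t$. It therefore vanishes at $z=0$. Since $\bigcup_t\cN_t\Omega$ is dense, $\xi=0$.

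\paragraph{Incoming fields.}
Eq.~\eqref{dyson} implies
\begin{equation}\label{cook}
\frac{d}{dT}\,\tau_{-T}\tau^0_T(X)=-i\,\tau_{-T}\big([H_S,\tau^0_TX]\big)\ .
\end{equation}
For compactly supported $v$, the operator $\phi_j(v)=\tau_{-T}\tau^0_T\psi_j(v)$ is thus independent of $T$ once the shifted support lies in $s>0$. These incoming fields extend to $v\in L^2$, have canonical anticommutators, and evolve freely under the \emph{full} dynamics: $\tau_t\phi_j(s)=\phi_j(s+t)$. For $s>0$ they equal $\psi_j(s)$ and so graded-commute with $\cN$. For $s<0$ they belong to $\cN$, by Eq.~\eqref{incl}. Consequently
\begin{equation}\label{stay}
X\in\cN\quad\Longrightarrow\quad[\phi_j(v),X\}\in\cN\ .
\end{equation}

The part of $\psi_j(v)$ orthogonal to $\chi_j$ commutes with $H_S$, so $[H_S,\psi_j(v)]=\{\psi_j(v),\chi_j\}\,[H_S,\chi_j]$. For $s<0$ we have $\{\psi_j(s),\chi_j\}=\sqrt{2\gamma}\,e^{\gamma s}$ and $\{\tau^0_s\chi_j,\chi_j\}=e^{\gamma s}$. Integrating Eq.~\eqref{cook} then gives
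\[
\phi_j(s)-\psi_j(s)=-i\sqrt{2\gamma}\int_0^{-s}dT\,e^{\gamma(s+T)}\,\tau_{-T}\big([H_S,\chi_j]\big)=\sqrt{2\gamma}\,\big(\chi_j(s)-\tau^0_s\chi_j\big)\ .
\]
For $s<0$, the combination $\phi_j(s)-\sqrt{2\gamma}\,\chi_j(s)$ therefore equals
\begin{equation}\label{out}
\psi^{\rm out}_j(s)\equiv\psi_j(s)-\sqrt{2\gamma}\,\tau^0_s\chi_j\ ,
\end{equation}
which anticommutes with every $\chi_k$. We obtain the input-output relation familiar from quantum optics \cite{GC}:
\begin{equation}\label{io}
[\phi_j(s'),A(s)\}=\sqrt{2\gamma}\;\theta(s-s')\,[\chi_j(s'),A(s)\}\ .
\end{equation}

We translate Eq.~\eqref{Cdef} in time by $-(t+\sigma)$, which does not change its moments. Up to a phase, $C(t)$ becomes $D/\sqrt{2\gamma N}$, where
\begin{equation}\label{Ddef}
D=\sum_j\eta_j\,[\phi_j(g_t),\bar A\}\ ,\qquad\bar A=\int ds\,f(s)A(s-\sigma)\in\cN\ ,\qquad g_t(s)=g(s+t+\sigma)\ .
\end{equation}
Neither $\gamma$ nor $H_S$ will appear explicitly in the estimates that follow.

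\subsection{Null momentum and fluctuation-dissipation theorem}

Eq.~\eqref{incl} says that $\Delta^{iu}\cN\Delta^{-iu}\subset\cN$ for $u\ge0$, and $\Omega$ is cyclic and separating for both algebras. These are the hypotheses of the theorem on half-sided modular inclusions \cite{Wiesbrock}, \cite[Thm.~2.1]{AZ}.\footnote{Ref.~\cite{AZ} states it for $u\le0$. The form used here follows by conjugating both algebras with the modular conjugation of $\cM$.} Let $\Delta_\cN$ be the modular operator of $\cN$. The theorem provides an operator $P\ge0$ with $P\Omega=0$, such that $U(a)=e^{iaP}$ satisfies
\begin{subequations}
\begin{gather}
\Delta_\cN^{iu}\Delta^{-iu}=U(e^{2\pi u}-1)\ ,\qquad e^{-it\hat H}Pe^{it\hat H}=e^{\kappa t}P\ ,\label{hsm1}\\
\cN=U(-1)\,\cM\,U(1)\ ,\qquad U(a)\,\cM\,U(-a)\subset\cM\quad(a\le0)\ .\label{hsm2}
\end{gather}
\end{subequations}
We call $P$ the null momentum. It commutes with fermion parity, since parity preserves $\Omega$, $\cM$ and $\cN$. We need three facts about it.

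\paragraph{Energy limits the null momentum.}
If $X\in\cN$ has a bounded time derivative $\dot X$, then
\begin{equation}\label{energy}
2\pi\,\|P^{1/2}X\Omega\|^2\le\|X^\dagger\Omega\|^2+\beta\,\|X\Omega\|\,\|\dot X\Omega\|\ .
\end{equation}
To prove this, put $\xi=X\Omega$ and $a(u)=e^{2\pi u}-1$, with $u\ge0$. Since $\|\Delta^{-iu}\xi-\xi\|\le\beta u\|\dot X\Omega\|$, the imaginary part of Eq.~\eqref{hsm1} gives
\[
\langle\xi,\sin(a(u)P)\,\xi\rangle\le\langle\xi,\sin(u\ln\Delta_\cN)\,\xi\rangle+\beta u\,\|\xi\|\,\|\dot X\Omega\|\ .
\]
Apply $2u_0^{-2}\int_0^{u_0}du$ to both sides. On the right we use $2(1-\cos u_0y)/(u_0^2y)\le e^y$, valid for all real $y$, and $\|\Delta_\cN^{1/2}\xi\|=\|X^\dagger\Omega\|$. This yields the right side of Eq.~\eqref{energy}. On the left, a spectral value $p\ge0$ of $P$ contributes
\[
\frac2{u_0^2}\int_0^{a(u_0)}\frac{\sin(ap)}{2\pi(1+a)}\,da\ .
\]
This is nonnegative, because the weight is positive and decreasing, and it tends to $2\pi p$ as $u_0\to0$. Fatou's lemma proves Eq.~\eqref{energy}, including the finiteness of its left side.

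\paragraph{$P$ translates the incoming fields.}
The FDT determines a correlator with $\phi_j$ from the corresponding anticommutator, by multiplying it in frequency space by the Fermi factor. In particular, whatever $H_S$ is,
\[
\langle\phi_j(s)\phi_k(s')\rangle=\frac{\delta_{jk}}{2i\beta\sinh[\pi(s-s'-i0)/\beta]}\ .
\]
Introduce the Kruskal coordinate $x=-e^{-\kappa s}$ and the fields $\Phi_j(x)=(dx/ds)^{-1/2}\phi_j(s)$. The correlator becomes the vacuum one, $\delta_{jk}/[2\pi i(x-x'-i0)]$.

Let $\cH_1$ be the closed span of the vectors $\Phi_j(h)\Omega$, and let $\hat h(p)=(2\pi)^{-1/2}\int dx\,h(x)e^{-ipx}$. The map $\Phi_j(h)\Omega\mapsto\hat h(-p)|_{p>0}$ identifies $\cH_1$ with $N$ copies of $L^2(\mathbb R_+)$. It is onto because a nonzero Hardy function cannot vanish on a half-line. Thus $\cH_1$ carries unitary translations $U_0(a)$, induced by $h\mapsto h_a=h(\cdot-a)$. The group $\Delta^{iu}$ acts on it as the dilation $x\mapsto e^{2\pi u}x$. We show that $U=U_0$ on $\cH_1$.

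For Hermitian $X\in\cM$, choose real $v_j\in L^2$ such that $\langle\{\phi_j(v),X\}\rangle=\int v\,v_j$ for all $v$. The anticommutator of $X-\sum_j\phi_j(v_j)$ with every incoming field then has zero mean. By the FDT, so does its product with every incoming field. The projection $\Pi$ onto $\cH_1$ therefore acts as
\[
\Pi\,X\Omega=\sum_j\phi_j(v_j)\,\Omega\ .
\]
If $X\in\cN$, the $v_j$ vanish for $s>0$. Indeed the odd part of $X$ anticommutes with those fields, and the even part does not contribute in an even state.

It follows that $\Pi$ reduces the closure of $X\Omega\mapsto X^\dagger\Omega$, both for $\cM$ and for $\cN$. On $\cH_1$ these two operators are the closures of $\Phi_j(h)\Omega\mapsto\Phi_j(\bar h)\Omega$, with $h$ supported in $x<0$ and in $x<-1$ respectively. Hence $\Delta_\cN=U_0(-1)\,\Delta\,U_0(1)$ on $\cH_1$. Composing the two dilations gives $\Delta_\cN^{iu}\Delta^{-iu}=U_0(e^{2\pi u}-1)$ there, so $U=U_0$ on $\cH_1$.

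For $a\le0$, the operators $U(a)\Phi_j(h)U(-a)$ and $\Phi_j(h_a)$ both lie in $\cM$ and agree on $\Omega$. As $\Omega$ is separating,
\begin{equation}\label{transl}
U(a)\,\Phi_j(h)\,U(-a)=\Phi_j(h_a)\ .
\end{equation}
We use this equation to extend $\Phi_j$ to the whole $x$ line, first for compact supports and then to $L^2(\mathbb R)$. The anticommutators remain canonical, and Eq.~\eqref{transl} now holds for all $a$.

The new fields, at $x>0$, graded-commute with $\cM$. To see this, let $h$ be supported in $(0,a)$ and write $a=e^{-\kappa s}$. Conjugation by $U(-a)$ turns $\cM$ into $\tau_s(\cN)$. It turns $\Phi_j(h)$ into a field that arrives after time $s$, and such a field graded-commutes with $\tau_s(\cN)$.

\paragraph{Null momentum limits the number of quanta.}
Suppose $\hat h$ is supported in $p\ge0$. Then the $c_j=\Phi_j(h)$ obey $\{c_j,c_k\}=0$ and $\{c_j,c_k^\dagger\}=\|h\|_2^2\,\delta_{jk}$. We claim that
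\begin{equation}\label{count}
\sum_j\|c_j\xi\|^2\le M(h)^2\,\|P^{1/2}\xi\|^2\ ,\qquad M(h)=\sum_{k\in\mathbb Z}2^{-k/2}\,\big\|\hat h\,1_{[2^k,2^{k+1})}\big\|_2\ .
\end{equation}
Assume first that $\|h\|_2=1$ and that $\hat h$ is supported in $p\ge p_0>0$. By Eq.~\eqref{transl}, each $c_j$ lowers $P$ by at least $p_0$. Since $P\ge0$, any product of $m$ of them annihilates the spectral subspace $P<mp_0$. For $\hat n=\sum_jc_j^\dagger c_j$ this means $1(\hat n\ge m)\le1(P\ge mp_0)$. Summing over $m\ge1$ gives $\hat n\le P/p_0$. The general case follows by splitting $\hat h$ into dyadic pieces and using the triangle inequality. Note that $N$ does not appear in Eq.~\eqref{count}.

\subsection{The bound}

In this subsection we choose units with $\beta=1$.

\paragraph{Annihilation operators for the pulse.}
For the $l$-th derivative of the Gaussian we have $\phi_j(g^{(l)})=\Phi_j(h^{[l]}1_{x<0})$, where
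\[
h^{[l]}(x)=(-\kappa x)^{-1/2}\,g^{(l)}\big(-\kappa^{-1}\ln(-x)\big)\ .
\]
This function continues analytically through the upper half-plane to $x>0$. It decays there, with all its derivatives, faster than any power as $|x|\to0$ and $|x|\to\infty$. It is thus a Schwartz function whose Fourier transform vanishes for $p\le0$.

The same holds with $g^{(l)}$ replaced by $g(\cdot+z)$, uniformly in $|z|=1$. Those functions satisfy $|\hat h(p)|\le K\min(p,1/p)$, so Cauchy's formula in $z$ gives
\begin{equation}\label{hl}
\|h^{[l]}\|_2+M(h^{[l]})\le K\,l!\ .
\end{equation}
Define $c_{j,l}=e^{-i(t+\sigma)\hat H}\,\Phi_j(h^{[l]})\,e^{i(t+\sigma)\hat H}$. Because $h^{[l]}$ is real for $x<0$, both $c_{j,l}$ and $c_{j,l}^\dagger$ differ from $\phi_j(g_t^{(l)})$ by operators that graded-commute with $\cM$. Eqs.~\eqref{hsm1}, \eqref{count} and \eqref{hl} give
\begin{equation}\label{count2}
\sum_j\|c_{j,l}\,\xi\|^2\le K\,l!^2\,e^{\kappa t}\,\|P^{1/2}\xi\|^2\ .
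\end{equation}
Since $[\phi_j(g_t),\bar A\}\Omega=c_{j,0}\bar A\Omega$, Eqs.~\eqref{energy} and \eqref{count2} already prove the theorem for $q=1$.

\paragraph{Removing one commutator.}
For higher moments we include the Gaussian variables in the Hilbert space. Write $\eta_j=\partial_j+\partial_j^*$, where $\partial_j=\partial/\partial\eta_j$ and $\partial_j^*$ is its adjoint in the Gaussian measure. These are bosonic ladder operators. On vectors polynomial in $\eta$, define the symmetric operator
\begin{equation}
Q_l=\sum_j\big(\partial_j^*\,c_{j,l}+\partial_j\,c_{j,l}^\dagger\big)\ .
\end{equation}
If $X\in\cM$ does not depend on $\eta$, then
\begin{equation}\label{Qcomm}
[Q_l,X\}=\sum_j\eta_j\,[\phi_j(g_t^{(l)}),X\}\ .
\end{equation}
The commutation and anticommutation relations also give
\[
Q_l^2=\|h^{[l]}\|_2^2\sum_j\partial_j^*\partial_j+\sum_jc_{j,l}^\dagger c_{j,l}\ .
\]
On polynomials of degree at most $q$, the first sum is at most $q$. Let $Y$ be such a polynomial, with coefficients in $\cN$ that are smooth in time, and write $|Y|_*^2=\mathbb E_\eta\|Y\Omega\|^2$. Eqs.~\eqref{energy}, \eqref{hl} and \eqref{count2}, with the Cauchy-Schwarz inequality, yield
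\begin{equation}\label{step}
\mathbb E_\eta\|Q_l\,Y\Omega\|^2\le K\,l!^2\Big[q\,|Y|_*^2+e^{\kappa t}\big(|Y^\dagger|_*^2+|Y|_*\,|\dot Y|_*\big)\Big]\ .
\end{equation}

\paragraph{Iteration.}
Eq.~\eqref{step} introduces adjoints and time derivatives, so we apply it to a class of products that accommodates both. Fix an integer $q\ge1$. The bump function obeys the standard estimate $\|f^{(n)}\|_1\le K^nn!^2$. We can therefore choose $R=Kq^2$ such that $\|\bar A^{(n)}\|\le R^n$ and $n!\le R^n$ for all $n\le q$. Define the factors
\[
A_n=R^{-n}\bar A^{(n)}\ ,\qquad D_{l,n}=R^{-l}\,[Q_l,A_n\}\ ,
\]
and assign them the orders $n$ and $l+n$. Each is Hermitian or anti-Hermitian. By Eqs.~\eqref{stay} and \eqref{Qcomm}, $D_{l,n}$ is linear in $\eta$ with coefficients in $\cN$. Their time derivatives are
\[
\dot A_n=R\,A_{n+1}\ ,\qquad\dot D_{l,n}=R\,(D_{l,n+1}-D_{l+1,n})\ .
\]

Let $\mathcal W_m$ be the set of products of at most $q$ factors, exactly $m$ of which are of type $D$, with total order at most $q-m$. This set is closed under adjoints, up to sign. Put $\mu_m=\max_{Y\in\mathcal W_m}|Y|_*$. Since $\|A_n\|\le1$, we have $\mu_0\le1$.

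For $m\ge1$, split an element of $\mathcal W_m$ at its leftmost factor of type $D$. It reads $Z\,D_{l,n}\,Y$ with $\|Z\|\le1$, and
\[
D_{l,n}Y\Omega=R^{-l}\big(Q_l\,A_nY\Omega\mp A_n\,Q_l\,Y\Omega\big)\ .
\]
Both $Y$ and $A_nY$ belong to $\mathcal W_{m-1}$ and have order at most $q-m$. The time derivative of each is therefore $R$ times a signed sum of at most $2q$ elements of $\mathcal W_{m-1}$. For $t\ge0$, Eq.~\eqref{step} gives
\begin{equation}
\mu_m^2\le K\big[q+e^{\kappa t}(1+2qR)\big]\mu_{m-1}^2\le Kq^3e^{\kappa t}\,\mu_{m-1}^2\ .
\end{equation}
The operator in Eq.~\eqref{Ddef} is $D=D_{0,0}$, and $D^q\in\mathcal W_q$. Hence
\begin{equation}
G_{2q}(t)=\frac{|D^q|_*^2}{(2\gamma N)^q}\le\left[\frac{Kq^3e^{\kappa t}}{\gamma N}\right]^q .
\end{equation}
Restoring $\beta$ gives Eq.~\eqref{main} for integer $q$. Properties 3 and 1 of Section~\ref{sec:prop} extend it to the regularized moments and to all real $q>0$. For $t<0$ the same proof applies, with $e^{\kappa t}$ replaced by $1$.

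\paragraph{Removing the step function.}
The field \eqref{out}, defined for all $s$, differs from $\psi_j$ by a phase in frequency space. Hence $\Theta\psi_j(s)=-\psi_j^{\rm out}(-s)$ defines an antilinear automorphism that reverses $\tau^0$. It fixes $\chi_j$, because $\chi_j=-\sqrt{2\gamma}\int_0^\infty ds\,e^{-\gamma s}\psi^{\rm out}_j(s)$. It therefore maps the model and its KMS state to those with Hamiltonian $\Theta(H_S)$, with time reversed.

Since $f$ and $g$ are even, the part of the commutator excluded by the step function is mapped to $\pm C(-t)$ of the new model. Its moments obey Eq.~\eqref{main} without the exponential. The triangle inequality for $(\mathbb E_\eta\|\cdot\|_{2q,\rho}^{2q})^{1/2q}$ at integer $q$, followed by property 1, gives the last statement of the theorem. This completes the proof.

\subsection{Distribution functions}

\paragraph{Exponents.}
Inserting Eq.~\eqref{main} in the definition \eqref{Ldef} gives
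\begin{equation}
\frac{L_{2q}}{2q}\le\frac\pi\beta\ ,\qquad\frac{L^{(\beta)}_{2q}}{2q}\le\frac\pi\beta\qquad\text{for all }q>0\ .
\end{equation}
The exponents are unchanged if one uses $\epsilon^2=1/N$, as long as $|\ln\gamma\beta|=o(t)$. For times proportional to $\ln N$ this allows, for instance, $\gamma\beta=(\ln N)^{-2}$. Then $\gamma t\to0$ throughout the Lyapunov regime.

\paragraph{Large deviations.}
Draw $\eta$, measure $C(t)$ in the thermal state, and write the modulus of the outcome as $\epsilon\,e^{\lambda_tt}$. This defines the finite-time exponent $\lambda_t$. Put $z=e^{(2\lambda-\kappa)t}$. Markov's inequality and Eq.~\eqref{main} give $\mathrm{Prob}(\lambda_t\ge\lambda)\le(Kq^3/z)^q$ for every integer $q\ge1$. Choosing $q=\lfloor(z/eK)^{1/3}\rfloor$, we obtain
\begin{equation}
\mathrm{Prob}(\lambda_t\ge\lambda)\le\exp\Big[1-(eK)^{-1/3}\,e^{\frac23(\lambda-\pi/\beta)t}\Big]\ ,
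\end{equation}
which holds trivially if that integer is zero. Rates above $\pi/\beta$ are thus doubly exponentially rare in $t$, uniformly in $N$ and $H_S$. In particular the Cram\'er function is infinite for $\lambda>\pi/\beta$.

\paragraph{Mono-fractality.}
The deficit $d(q)=q\kappa-L_{2q}$ is concave by property 2, and nonnegative by the theorem. A nonnegative concave function on a half-line is nondecreasing. Also $d(q)/q$ is nonincreasing, by property 1. Therefore
\begin{equation}\label{mono}
0\le q\kappa-L_{2q}\le\max(1,q)\,(\kappa-L_2)\qquad\text{for all }q>0\ .
\end{equation}
The same holds for $L^{(\beta)}_{2q}$ with $q\ge1/2$. Saturation of the ordinary bound, $L_2=\kappa$, thus forces $L_{2q}=q\kappa$ at every order. The example of Section~\ref{sec:example} shows that this implication fails for general KMS systems.

\paragraph{The SYK model.}
Here the random direction can be dispensed with. Take $A=\sqrt2\,\chi_1$ and restrict the sums in $B$ and $Q_l$ to $j\ge2$, which does not affect the proof. The Gaussian distribution of the couplings is invariant under rotations of these fermions together with their leads. After the disorder average we may therefore replace $B$ by $|\eta|\,\chi_2/\sqrt N$. Since $\mathbb E|\eta|^{2q}\ge(N-1)^q$ for integer $q$, Eq.~\eqref{main} holds for the disorder-averaged moments of the smeared anticommutator $\{\chi_1(t),\chi_2\}$. This is true for any $N\ge2$, any even degree of the interaction and any coupling strength.

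\section{Discussion and conclusions}

We have shown that the generalized bound to chaos is not a consequence of equilibrium and factorization, and that it holds for every fermionic Hamiltonian coupled to thermal leads. In that setting it follows from an inequality valid at finite size, at all times and at all orders.

Ref.~\cite{PK} suggested that the SYK model saturates the bound for every $q$. In the presence of leads, Eq.~\eqref{mono} reduces this question to $q=1$. Large-$N$ ladder calculations give $L_2\to\kappa$ at strong interaction \cite{MS}, and indicate that a bath changes the exponent continuously \cite{CZZ}. Granting those calculations, which we have not made rigorous, all the exponents approach saturation and the constant $\pi/\beta$ cannot be lowered.

The theorem does not cover strictly isolated systems, and it cannot do so in this generality. For $\gamma=0$, $H_S=0$ and $A$ a normalized product of $N/2$ fermions, $G_2$ is already of order one. An isolated system inherits the bound if its exponents do not drop discontinuously when an infinitesimal bath is attached. Whether this is always so for few-body Hamiltonians and simple operators remains open. It would also be interesting to know whether $q^3$ in Eq.~\eqref{main} can be replaced by $q$, which would give the commutator Gaussian tails.

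\end{document}
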